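# Existence and stability of small-amplitude shock profiles for systems with fractional viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shock profiles for conservation laws with a fractional viscosity of order $1<\alpha<2$ have so far been studied for scalar equations. Their tails are algebraic and nonintegrable, so the center manifold and Evans function tools used for viscous systems do not apply. Here we treat general symmetrizable, strictly hyperbolic systems, with a possibly degenerate Riesz–Feller viscosity of any order $1<\alpha<2$ and any skewness. The class includes the fractional compressible Navier–Stokes equations. By reduction to the fractional Burgers equation, we show that every weak genuinely nonlinear Lax shock has a profile, and that this profile is spectrally stable. We then prove nonlinear stability under small $L^1\cap H^5$ perturbations, with no zero-mass condition. The perturbation decays in $L^q$, $2\le q\le\infty$, at the rate of the fractional heat kernel, and the shock location converges to the value predicted by conservation of mass.

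## Section 1. Introduction

This paper concerns the existence and stability of weak shock profiles
$$u=\bar u(x-st),\qquad \bar u(\pm\infty)=u_\pm, \tag{1.1}$$
for systems of conservation laws with *fractional viscosity*,
$$u_t+f(u)_x+M\,b(u)=0,\qquad x\in\mathbb R,\quad u,f,b\in\mathbb R^n. \tag{1.2}$$
Here $M$ is the Fourier multiplier with symbol
$$|\xi|^\alpha e^{i\vartheta\operatorname{sgn}\xi},\qquad 1<\alpha<2,\quad |\vartheta|\le(2-\alpha)\pi/2, \tag{1.3}$$
so that $-M$ is a general Riesz–Feller operator of order $\alpha$. The value $\vartheta=0$ gives the fractional Laplacian. The extreme values give the one-sided operators derived for viscoelastic waves [SK] and laminar bores [KCEG]. We allow $Db$ to be singular, under a coupling condition of Kawashima type [Kaw]. This admits the fractional Navier–Stokes equations, whose solutions near constant states are studied in [WZ, LNW].

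For ordinary viscosity, $\alpha=2$, the theory is well developed. Weak profiles were constructed in [MP, P], and their zero-mass and spectral stability was shown in [Go.1, MN, HuZ, FreS, PZ]. Perturbations with nonzero mass were treated in [L, SX, MZ], and more recently by relative entropy methods; see [KVW, KMV].

For $\alpha<2$, the available results are scalar. Profiles were constructed for the one-sided operator and convex flux in [AHS, CA], and for the fractional Laplacian and Burgers flux by Chmaj [C]. The closest stability result is that of Achleitner and Ueda [AU], extending [AHS]. They show that a monotone profile of a scalar equation with convex flux is stable under perturbations with a small antiderivative in $H^2$, and obtain a decay rate under further localization. They leave open the existence of scalar profiles for general skewness. For $\alpha<1$, even the Burgers equation has no smooth profiles [BFW]. For systems (1.2), we know of no earlier existence or stability theorem for profiles.

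There are two obstacles. The profile equation is not an ODE, and $\bar u-u_\pm$ decays in general only like $|x|^{1-\alpha}$. This is never integrable, and for $\alpha\le3/2$ it is not square integrable. We now outline how these are overcome.

**Spectral stability.** Write $M=-\partial_x\mathcal D$, where $\mathcal D$ has order $\alpha-1$. In the frame of the shock, the linearized equation is $v_t=Lv$, where
$$L=-\partial_xF,\qquad Fv=Av-\mathcal D(Bv),\qquad A=Df(\bar u)-s,\quad B=Db(\bar u). \tag{1.4}$$

**Definition 1.1.** The profile is *strongly spectrally stable* if $Lv=\lambda v$ has no nontrivial $L^2$ solution with $\operatorname{Re}\lambda\ge0$, $\lambda\ne0$.

**The canonical model.** A shock of amplitude $\epsilon$ has width $1/\delta$, where
$$\delta=\epsilon^{1/(\alpha-1)}.$$
On this scale, its principal component is described by the fractional Burgers profile
$$\mathcal D\phi=\tfrac12(\phi^2-1),\qquad \phi(\mp\infty)=\pm1. \tag{1.5}$$
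We show that the linearization of (1.5) is surjective with kernel spanned by $\phi'$. This replaces transversality of a heteroclinic orbit.

**The reduced equations.** In the local theory one eliminates the fast transverse modes, rescales, and transfers nondegeneracy from the Burgers limit to the full system. This is done for the profile equation in [MP, P] and for the linearized equations in [PZ, FreS]. We carry out this reduction on convolution operators. The fast modes contribute $\mathcal O(\epsilon)$ in operator norm, simultaneously on $L^2$, $L^\infty$, and a space with the sharp algebraic weight. No exponential convergence of coefficients is needed.

**The flux variable.** As Goodman observed in the local case [Go.2], the flux $Fv$ and the antiderivative of $v$ satisfy the same equation,
$$W_t=\mathcal LW,\qquad \mathcal L=-F\partial_x. \tag{1.6}$$
By the reduction, $Fv$ controls $v$ modulo $\bar u'$. An energy estimate for (1.6) therefore controls perturbations of any mass. Applied to both $W$ and $W_t$, the same estimate gives decay rates.

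**Summary of the main results.** Under hypotheses (H0)–(H4) of Section 3, every sufficiently weak Lax shock has a locally unique profile (Theorem 3.1), which is strongly spectrally stable (Theorem 4.1). If $u_0-\bar u$ is small in $L^1\cap H^5$, the solution is global, and
$$|u(\cdot+st+h(t),t)-\bar u|_{L^q}\le C(1+t)^{-\frac1\alpha(1-\frac1q)}|u_0-\bar u|_{L^1\cap H^5},\qquad 2\le q\le\infty,$$
where the shift $h(t)$ converges to an explicit limit (Theorem 5.1). Along the way we answer the scalar existence question of [AU] (Proposition 2.2).

**Plan of the paper.** Section 2 develops the scalar theory and some weighted inequalities. Section 3 constructs the profiles. Sections 4 and 5 treat linearized and nonlinear stability, and Section 6 verifies the hypotheses in examples.

## Section 2. Nonlocal framework

We write $|\cdot|_q$ for the $L^q$ norm, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and pairing. Set $\Lambda=|\partial_x|$, $\langle x\rangle=(1+x^2)^{1/2}$, and
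$$Y=\{w:\ |\langle x\rangle^\alpha w|_\infty<\infty\}\subset L^1\cap L^\infty .$$

### 2.1. The resolvent of $\mathcal D$

The Lévy–Khintchine formula (see [AU, Appendix A]) reads
$$-Mw(x)=\int\big(w(x+y)-w(x)-yw'(x)\big)\nu(y)\,dy, \tag{2.1}$$
where $\nu(y)=c_\pm|y|^{-1-\alpha}$ for $y\gtrless0$, with $c_\pm\ge0$ not both zero. An integration by parts gives $M=-\partial_x\mathcal D$, with
$$\mathcal Dw(x)=\frac1\alpha\int\big(w(x+y)-w(x)\big)\,y\,\nu(y)\,dy. \tag{2.2}$$
Thus $\mathcal D$ is convolution with the sum of a compactly supported distribution and an $L^1$ function. It acts on every $L^q$ in the sense of distributions, and commutes with $L^1$ convolutions. Its symbol
$$d(\xi)=|\xi|^{\alpha-1}e^{i(\pi/2+\vartheta)\operatorname{sgn}\xi}$$
lies on two nonreal rays. At the endpoint $(\alpha,\vartheta)=(2,0)$ we have $\mathcal D=\partial_x$.

**Lemma 2.1.** *For real $\lambda\neq0$, the operator $R_\lambda=(\lambda-\mathcal D)^{-1}$ is convolution with a function $g_\lambda$ satisfying*
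$$|g_\lambda(x)|\le C_\lambda\min(|x|^{\alpha-2},|x|^{-\alpha}).$$
*It maps $B^r_{q,\infty}$ to $B^{r+\alpha-1}_{q,\infty}$ and is bounded on $L^q$ and $Y$, with norm at most $C/|\lambda|$ for $|\lambda|\ge1/2$. The kernel depends continuously in $L^1$ on $(\alpha,\vartheta)$, up to and including $(2,0)$.*

**Proof.** Decompose $(\lambda-d)^{-1}$ dyadically, after subtracting $1/\lambda$ times a smooth cutoff near $\xi=0$. Then $g_\lambda$ is a Schwartz function plus a sum over $j\in\mathbb Z$ of pieces bounded by
$$C\,2^{-|j|(\alpha-1)}\,2^j\langle2^jx\rangle^{-3},$$
locally uniformly in the parameters. This gives the pointwise bound, the smoothing and the continuity.

By scaling, $g_\lambda(x)=|\lambda|^{-1}\kappa g_{\pm1}(\kappa x)$ with $\kappa=|\lambda|^{1/(\alpha-1)}$. So for $|\lambda|\ge1/2$, both $|g_\lambda|_1$ and $\sup|x|^\alpha|g_\lambda|$ are at most $C/|\lambda|$. The bound on $Y$ follows by splitting the convolution at $|x-y|=|x|/2$. ∎

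### 2.2. Scalar profiles and their nondegeneracy

**Proposition 2.2.** *Let $\psi$ be smooth, with $\psi(\pm1)=0$, $\psi<0$ on $(-1,1)$, and $\lambda_-:=\psi'(1)>0>\lambda_+:=\psi'(-1)$. Then*
$$\mathcal D\phi=\psi(\phi),\qquad\phi(\mp\infty)=\pm1 \tag{2.3}$$
*has a nonincreasing solution, with bounded derivatives of all orders and $\phi'\in Y$. On each of $L^2$, $L^\infty$ and $Y$, the operator*
$$\mathcal K=R_{\lambda_-}(\psi'(\phi)-\mathcal D)=I+R_{\lambda_-}(\psi'(\phi)-\lambda_-)$$
*is surjective, with kernel spanned by $\phi'$.*

**Proof.** We first show that any bounded solution of (2.3) has all the stated properties. The equation is equivalent to
$$\phi=R_{\lambda_-}(\lambda_-\phi-\psi(\phi)). \tag{2.4}$$
By Lemma 2.1, all derivatives of $\phi$ are bounded, and $\mathcal K\phi'=0$.

*Index.* Multiplication by a bounded function vanishing at infinity, followed by an $L^1$ convolution, is compact on $L^q$ for $1\le q\le\infty$. So $\mathcal K$ is a compact perturbation of
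$$\mathcal K_0=I+(\lambda_+-\lambda_-)R_{\lambda_-}1_{x>0}.$$
This operator is triangular on $L^q(\mathbb R_-)\oplus L^q(\mathbb R_+)$. Its diagonal entries are the identity and the Wiener–Hopf operator with symbol $(\lambda_+-d)/(\lambda_--d)$.

By Krein's theorem [Kr], a Wiener–Hopf operator with nonvanishing symbol $1+\hat k$, $k\in L^1$, is Fredholm on $L^q(\mathbb R_+)$ for $1\le q\le\infty$, with index determined by the winding number of the symbol. The winding number is constant along the segment from $(\alpha,\vartheta)$ to $(2,0)$. At that endpoint, $\mathcal K_0=R_{\lambda_-}(\lambda_{\operatorname{sgn}x}-\partial_x)$ is surjective with a one-dimensional kernel. Hence $\mathcal K$ has index one on every $L^q$.

*The kernel in $L^1$.* Let $w\in L^1$ be real, with $\mathcal Kw=0$. Then $w\in W^{2,1}$ by Lemma 2.1, and $(\psi'(\phi)w)'=-Mw$. Multiplying by $\operatorname{sgn}w$, integrating, and using (2.1), we get
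$$0=\iint\big(w(x+y)\operatorname{sgn}w(x)-|w(x+y)|\big)\nu(y)\,dx\,dy .$$
The integrand is nonpositive, and $\nu>0$ on a half-line, so $w$ cannot take both signs. In particular, $\int w=0$ implies $w=0$. The kernel is therefore one-dimensional, and $\mathcal K$ is surjective on $L^1$.

*The spaces $L^2$ and $L^\infty$.* Since $g_{\lambda_-}\in L^q$ for $q>1$ near $1$, repeated use of Young's inequality shows that $w\in L^1$ and $\mathcal Kw\in L^1\cap L^\infty$ imply $w\in L^\infty$. Thus the range of $\mathcal K$ on $L^2$ is dense. It is also closed, so it is all of $L^2$.

By the same bootstrap, an $L^1$ null vector of the transpose of $\mathcal K$ lies in $L^2$, and hence vanishes. So $\mathcal K$ is surjective on $L^\infty$. The kernels in $L^1$, $L^2$ and $L^\infty$ are thus the same line. This line contains $\phi'$, so $\phi$ is monotone.

*The space $Y$.* Let $w\in L^1\cap L^\infty$ and $\mathcal Kw=k\in Y$. Applying $I+(\lambda_--\lambda_+)R_{\lambda_+}$ gives
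$$w+R_{\lambda_+}\big((\psi'(\phi)-\lambda_+)w\big)=k+(\lambda_--\lambda_+)R_{\lambda_+}k\in Y.$$
Put $m(x)=\sup_{y\ge x}|w(y)|$. Splitting the convolution at $x/2$, we find
$$m(x)\le Cx^{-\alpha}+o(1)\,m(x/2)\qquad (x\to+\infty).$$
Once $o(1)\le2^{-\alpha-1}$, iteration gives $m(x)\le Cx^{-\alpha}$. The equation $\mathcal Kw=k$ treats $x\to-\infty$ in the same way. So $w\in Y$, which proves the assertions on $Y$.

*Existence.* Consider the set of parameters, on the segment from $(2,0)$ to $(\alpha,\vartheta)$, for which (2.3) has a bounded solution. It contains $(2,0)$, where (2.3) is an ODE and the properties of $\mathcal K$ are elementary.

The set is open. The implicit function theorem, applied to (2.4) in $L^\infty$, gives a nearby solution $\tilde\phi$ for nearby parameters. Since $\tilde\phi-1=R_{\lambda_-}\mathcal O((\tilde\phi-1)^2)$, the small number $l=\limsup_{x\to-\infty}|\tilde\phi-1|$ satisfies $l\le Cl^2$, and so vanishes. The limit at $+\infty$ is treated with $R_{\lambda_+}$.

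The set is closed. The solutions are monotone, and we normalize them by $\phi(0)=0$. By (2.4) they are equicontinuous, and a locally uniform limit solves (2.4). Its limits at $\mp\infty$ are zeros of $\psi$ in $[0,1]$ and $[-1,0]$ respectively, so they equal $\pm1$. ∎

**Remark 2.3.** After an affine change of unknown, this gives a profile for every noncharacteristic scalar shock satisfying the strict Oleinik condition. There is no restriction on amplitude or skewness.

From now on, $\phi$ is a fixed solution of (1.5). Thus $\mathcal K=I+R_1(\phi-1)$.

### 2.3. Weighted inequalities

For $0<\epsilon\le1$, set
$$\rho(x)=\delta^\alpha\langle\delta x\rangle^{-\alpha},\qquad \gamma=1-\frac\alpha2,\qquad \Omega=\Lambda^{\alpha/2}\langle\Lambda\rangle^{-\alpha/2},\qquad \|w\|_X^2=\|\Omega w\|^2+\|\rho^{1/2}w\|^2 .$$
Note that $\delta^\alpha=\epsilon\delta$. Let $w^\flat$ be the part of $w$ with frequencies $|\xi|\le1$. Then
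$$\|\Lambda^{\alpha/2}w^\flat\|+\|w-w^\flat\|\le C\|\Omega w\|. \tag{2.5}$$

**Lemma 2.4.** *The following hold with $C$ independent of $\epsilon$.*

*(i) $\|\rho^{1/2}w\|\le C\epsilon\|\Lambda^\gamma w\|$ and $\|\Lambda^{-\gamma}(\rho^{1/2}w)\|\le C\epsilon\|w\|$.*

*(ii) If $|a|\le1$ and $|a'|\le\rho/\epsilon$, then*
$$\|\Lambda^\gamma(aw)\|\le C\|\Lambda^\gamma w\|,\qquad \|\Lambda^{\alpha/2}(aw)\|\le C\big(\|\Lambda^{\alpha/2}w\|+\|\rho^{1/2}w\|\big),\qquad \|aw\|_X\le C\|w\|_X.$$

*(iii) $\|\rho^{1/2}w\|^2\le C\big(\|\Omega w\|^2+\delta^\alpha\int|\phi'(\delta x)||w|^2\big)$.*

**Proof.** We use the fractional Hardy inequalities (see [FS])
$$\||x|^{-\gamma}w\|\le C\|\Lambda^\gamma w\|,\qquad \||x|^{-\alpha/2}(w-w(0))\|\le C\|\Lambda^{\alpha/2}w\|,$$
which hold because $0<\gamma<1/2<\alpha/2<1$. Since $\rho^{1/2}\le\epsilon|x|^{-\gamma}$, the first inequality and its dual give (i).

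For $0<\kappa<1$, splitting at $\delta|x-y|=\langle\delta x\rangle/2$ gives
$$\int\frac{|a(x)-a(y)|^2}{|x-y|^{1+2\kappa}}\,dy\le C\delta^{2\kappa}\langle\delta x\rangle^{-2\kappa}.$$
By the double-integral formula for the $\dot H^\kappa$ norm,
$$\|\Lambda^\kappa(aw)\|\le C\big(\|\Lambda^\kappa w\|+\delta^\kappa\|\langle\delta x\rangle^{-\kappa}w\|\big).$$
The choices $\kappa=\gamma$ and $\kappa=\alpha/2$ give the first two bounds in (ii). The third follows from the second, applied to $w^\flat$, and (2.5).

For (iii), we may assume $w=w^\flat$, by (2.5). The second Hardy inequality bounds $\int\rho|w-w(0)|^2$. The weight $\delta^\alpha|\phi'(\delta x)|$ is at most $C\rho$, and its integral is comparable to $\int\rho$. Hence
$$|w(0)|^2\int\rho\le C\delta^\alpha\int|\phi'(\delta x)||w|^2+C\int\rho|w-w(0)|^2,$$
and (iii) follows. ∎

## Section 3. Existence of profiles for systems

Fix a state $u_-$ and an index $p$. Near $u_-$ we assume:

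(H0) $f,b\in C^\infty$, and the range of $Db(u)$ is a fixed subspace $\mathcal R$ (regularity and block structure).

(H1) There is a smooth symmetric $S(u)>0$ such that $SDf$ is symmetric and $SDb$ is symmetric and nonnegative (symmetrizability).

(H2) The eigenvalues $a_1<\dots<a_n$ of $Df(u_-)$ are simple, and no eigenvector $r_j$ lies in $\ker Db(u_-)$ (strict hyperbolicity and genuine coupling).

(H3) The quadratic form of $S(Df-a_p)(u_-)$ is nondegenerate on $\ker Db(u_-)$ (the inviscid block is noncharacteristic).

(H4) $\nabla a_p\cdot r_p\ne0$ at $u_-$ (genuine nonlinearity).

**Normalization.** After a Galilean transformation and an affine change of unknown, we may assume
$$u_-=0,\qquad f(0)=b(0)=0,\qquad S(0)=I,\qquad A_0:=Df(0)=\operatorname{diag}(a_j),\qquad a_p=0.$$
Then $B_0:=Db(0)$ is symmetric and nonnegative. By (H2), its diagonal entries $\beta_j$ are positive; put $\beta=\beta_p$. Multiplying the unknown by a constant, we arrange $e_p\cdot D^2f(0)(e_p,e_p)=\beta$.

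The weak Lax $p$-shocks issuing from $u_-$ then form a smooth curve [Sm]
$$u_+=-2\epsilon e_p+\mathcal O(\epsilon^2),\qquad s=-\beta\epsilon+\mathcal O(\epsilon^2),\qquad\epsilon>0.$$
The integrated profile equation is
$$\mathcal Db(\bar u)=f(\bar u)-s\bar u. \tag{3.1}$$

**Theorem 3.1.** *Assume (H0)–(H4). For small $\epsilon>0$, equation (3.1) has a smooth solution with limits $u_\pm$, satisfying*
$$|\bar u-\epsilon(\phi(\delta x)-1)e_p|\le C\epsilon^2,\qquad |\bar u'-\delta^\alpha\phi'(\delta x)e_p|\le C\epsilon\rho,\qquad |\partial_x^k\bar u|\le C_k\rho\quad(k\ge1), \tag{3.2}$$
*and*
$$\lim_{x\to\pm\infty}|x|^{\alpha-1}(Df(u_\pm)-s)(\bar u(x)-u_\pm)=\frac{c_\mp}{\alpha(\alpha-1)}\big(b(u_+)-b(u_-)\big). \tag{3.3}$$
*Every solution of (3.1) within $c\epsilon$ of $\bar u$ in $L^\infty$ is a translate of $\bar u$. The constants $c,C,C_k>0$ do not depend on $\epsilon$.*

Since $b(u_+)\ne b(u_-)$, at least one tail is exactly of order $|x|^{1-\alpha}$. The proof also gives the following transversality statement.

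**Proposition 3.2.** *For each small $\epsilon$, we have $F\bar u'=0$, and there is $\chi\in C_c^\infty$ with $\langle\chi,\bar u'\rangle=1$ such that*
$$|v|_q\le C_\epsilon\big(|Fv|_q+|\langle\chi,v\rangle|\big),\qquad v\in L^q,\quad q=2,\infty. \tag{3.4}$$
*If $v\in L^2$ and $Fv\in H^k$, then $v\in H^k$.*

### 3.1. Elimination of the fast modes

By (H0), $b$ takes values in $\mathcal R$. Let $B_0^\dagger$ be the inverse of $B_0$ on $\mathcal R$, and set $w=u+B_0^\dagger(b(u)-B_0u)$. This is a local change of variables, with $u(w)=w+\mathcal O(|w|^2)$ and $b(u)=B_0w$.

Write $\bar u(x)=u(\epsilon U(\delta x))$. Then (3.1) becomes
$$(\epsilon^{-1}A_0-B_0\mathcal D)U+Q_\epsilon(U)=0,\qquad Q_\epsilon(U)=\epsilon^{-2}\big[f(u(\epsilon U))-s\,u(\epsilon U)-\epsilon A_0U\big]. \tag{3.5}$$
The function $Q_\epsilon$ is smooth up to $\epsilon=0$. Since the $p$th row of $A_0$ vanishes,
$$e_p\cdot Q_0(\tau e_p)=\beta(\tau+\tau^2/2). \tag{3.6}$$

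**Lemma 3.3.** *Let $\Pi=e_pe_p^T$ and $G_0=\beta^{-1}R_1\Pi$. Then*
$$G_\epsilon:=(\epsilon^{-1}A_0+\beta\Pi-B_0\mathcal D)^{-1}=G_0+\mathcal O(\epsilon)$$
*in operator norm on $L^2$, $L^\infty$ and $Y$.*

**Proof.** Write the symmetric matrix $A_0+\epsilon\beta\Pi$ in blocks $A^{ij}$ along $\ker B_0\oplus\mathcal R$. By (H3), $A^{11}$ has a uniformly bounded inverse. Its Schur complement is symmetric, and can be diagonalized relative to the positive matrix $B_0|_{\mathcal R}$. This gives real numbers $\mu_k$ and uniformly bounded vectors $s_k$, $1\le k\le\dim\mathcal R$, with
$$(A_0+\epsilon\beta\Pi)s_k=\mu_kB_0s_k,\qquad s_k\cdot B_0s_k=1,$$
and
$$(A_0+\epsilon\beta\Pi-\zeta B_0)^{-1}=\big((A^{11})^{-1}\oplus0\big)+\sum_k\frac{s_ks_k^T}{\mu_k-\zeta}.$$

At $\epsilon=0$ exactly one $\mu_k$ vanishes, say $\mu_1$, with $s_1=\beta^{-1/2}e_p$. Perturbation of this simple eigenvalue gives
$$\mu_1=\epsilon+\mathcal O(\epsilon^2),\qquad s_1s_1^T=\Pi/\beta+\mathcal O(\epsilon).$$
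The other $\mu_k$ stay away from zero. Taking $\zeta=\epsilon d(\xi)$, we obtain
$$G_\epsilon=\epsilon\big((A^{11})^{-1}\oplus0\big)+\sum_ks_ks_k^TR_{\mu_k/\epsilon}.$$
Apply Lemma 2.1 to the terms $k\ge2$, and the resolvent identity to the term $k=1$. ∎

### 3.2. Proof of Theorem 3.1 and Proposition 3.2

**Construction.** Equation (3.5) is equivalent to
$$\Psi_\epsilon(U):=U+G_\epsilon\big(Q_\epsilon(U)-\beta\Pi U\big)=0.$$
By (1.5) and (3.6), $U_0=(\phi-1)e_p$ solves $\Psi_0(U_0)=0$. The derivative $D\Psi_0(U_0)$ is triangular. Its diagonal entries are the identity in the components $j\ne p$, and $\mathcal K$ in the component $p$.

Choose $\chi_0\in C_c^\infty$ with $\langle\chi_0,U_0'\rangle=1$. Proposition 2.2 and Lemma 3.3 imply:

$(*)$ If $\epsilon$ is small and the matrix $\mathcal Q(x)$ is close to $DQ_0(U_0)-\beta\Pi$ in $L^\infty$, then
$$V\mapsto\big(V+G_\epsilon(\mathcal QV),\ \langle\chi_0,V\rangle\big)$$
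is an isomorphism $Z\to Z\times\mathbb R$ for $Z=L^2,L^\infty,Y$, with uniformly bounded inverse.

By the contraction principle in $L^\infty$, there is a solution $U=U_0+\mathcal O(\epsilon)$ with $\langle\chi_0,U-U_0\rangle=0$. It is unique in a ball whose radius does not depend on $\epsilon$. Any solution in a smaller ball can be translated to satisfy the phase condition, by the intermediate value theorem. This proves local uniqueness.

**Decay of derivatives.** The difference quotient $V=(U(\cdot+\tau)-U)/\tau$ solves $V+G_\epsilon(\mathcal QV)=0$, with $\mathcal Q$ as in $(*)$ when $\tau$ is small. Moreover, $\langle\chi_0,V\rangle$ is bounded uniformly in $\tau$. Uniqueness in $L^\infty$ and solvability in $Y$ show that $V$ is bounded in $Y$.

Thus $U'\in Y$, $D\Psi_\epsilon(U)U'=0$, and $\langle\chi_0,U'\rangle=1+\mathcal O(\epsilon)$. Applying $(*)$ to $U'-U_0'$ gives $|U'-U_0'|_Y\le C\epsilon$. The same argument for the differentiated equation bounds each higher derivative in $Y$, by induction. This proves (3.2).

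**End states and tails.** The limits $U(\mp\infty)$ exist. They are constant zeros of $\Psi_\epsilon$, near $0$ and $-2e_p$ respectively. On constants, $D\Psi_0$ is invertible at these two points, so such zeros are unique. By the Rankine–Hugoniot condition, they correspond to $u_\mp$.

In (2.2), applied to $b(\bar u)$, substitute $y=|x|y'$. By (3.2), the difference in the integrand is $\mathcal O(\min(1,|y'|))$, uniformly in $x$. Dominated convergence shows that $|x|^{\alpha-1}\mathcal Db(\bar u)$ tends to the right side of (3.3). Now (3.3) follows from (3.1), since $Df(u_\pm)-s$ is invertible.

**Transversality.** For $v(x)=Du(\epsilon U(\delta x))V(\delta x)$, we have
$$Fv(x)=\epsilon\,\big[G_\epsilon^{-1}D\Psi_\epsilon(U)V\big](\delta x).$$
So $F\bar u'=0$, and (3.4) is $(*)$ in the original variables, with $\chi$ obtained from $\chi_0$ by the change of variables. The $H^k$ assertion follows by applying $(*)$ to difference quotients. ∎

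## Section 4. Linearized stability

We now work in the frame of the shock, replacing $f$ by $f-su$. Let $T(t)$ be the solution operator of (1.6), that is, of
$$W_t=-AW_x+\mathcal D(BW_x). \tag{4.1}$$

**Theorem 4.1.** *Assume (H0)–(H4), and let $\epsilon$ be small. Then $\bar u$ is strongly spectrally stable, and the $L^2$ kernel of $L$ is spanned by $\bar u'$. Put $R=(1+t)^{1/\alpha}$. For $W\in H^\infty$ and $v\in L^1\cap H^\infty$,*
$$R\,\|\mathcal LT(t)W\|+R^{3/2}|\mathcal LT(t)W|_\infty\le C_\epsilon\|W\|_{H^4}, \tag{4.2}$$
$$R^{1/2}\|T(t)Fv\|+R\,|T(t)Fv|_\infty\le C_\epsilon\|v\|_{L^1\cap H^3}. \tag{4.3}$$

### 4.1. The energy estimate

We first record a consequence of (H0)–(H1). Let $\pi$ be the orthogonal projection onto $\mathcal R$. Symmetry of $SDb$ gives $\ker Db=(S\mathcal R)^\perp=\ker\pi S$. Hence
$$\pi S(u)=\Sigma(u)Db(u) \tag{4.4}$$
for a smooth $\Sigma(u):\mathcal R\to\mathcal R$. By (H1), $\Sigma$ is symmetric and positive definite.

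Define
$$V(W)=\|\Lambda^{\alpha/2}(BW)\|,\qquad D(W)^2=V(W)^2+\|W\|_X^2.$$

**Proposition 4.2.** *For small $\epsilon$, equation (4.1) has a unique global $H^\infty$ solution for each $H^\infty$ initial datum, and*
$$\|W(t)\|^2+\int_0^tD(W)^2\,d\tau\le C\|W(0)\|^2. \tag{4.5}$$

**Proof.** We combine three functionals. They are nonlocal versions of those of Goodman [Go.1] and Kawashima [Kaw]; see also [HuZ]. In this proof, constants do not depend on $\epsilon$. Let $W_\perp=(W_j)_{j\ne p}$ and
$$I_p^2=\delta^\alpha\int|\phi'(\delta x)|W_p^2,\qquad I_\perp=\|\rho^{1/2}W_\perp\|.$$
Since $BW_x=(BW)_x-B'W$, Lemma 2.4(i) gives
$$|\langle y,\mathcal D(BW_x)\rangle|\le\|\Lambda^{\alpha/2}y\|\,\big(V+C\epsilon\|W\|_X\big). \tag{4.6}$$

*Compression.* Let $\mathcal E_1=\frac12\langle S(\bar u)W,W\rangle$ and $\zeta=BW$. By (4.4),
$$\dot{\mathcal E}_1=\tfrac12\langle(SA)'W,W\rangle-\langle\Sigma\zeta,M\zeta\rangle-\langle\Sigma\zeta,\mathcal D(B'W)\rangle.$$
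By (3.2), $(SA)'=\mathcal O(\rho)$. Since $Ae_p=\mathcal O(\epsilon)$, its $pp$ entry is $\beta\delta^\alpha\phi'(\delta x)+\mathcal O(\epsilon\rho)$.

Next, $\langle\Sigma(0)\zeta,M\zeta\rangle\ge cV^2$, because $\cos\vartheta>0$. The term containing $\Sigma-\Sigma(0)$ and the last term are $\mathcal O(\epsilon D^2)$, by Lemma 2.4(i),(ii). Thus
$$\dot{\mathcal E}_1\le-c(V^2+I_p^2)+CI_\perp D+C\epsilon D^2. \tag{4.7}$$

*Genuine coupling.* Let $K$ be the skew matrix with entries $K_{jk}=2(B_0)_{jk}/(a_j-a_k)$ for $j\ne k$. Then
$$w\cdot A_0Kw=w\cdot B_0w-\sum_j\beta_jw_j^2\le C|B_0w|^2-c|w|^2. \tag{4.8}$$
The operator $E=\partial_x^{-1}\Omega^2$ is skew-adjoint and bounded from $L^2$ to $H^1$. Its symbol shows that
$$\|\Lambda^\gamma Ew\|+\|\Lambda^{\alpha/2}Ew\|\le C\|\Omega w\|. \tag{4.9}$$
For $\mathcal E_2=\frac12\langle KEW,W\rangle$ and $a=A-A_0$,
$$\dot{\mathcal E}_2=\langle\Omega W,A_0K\Omega W\rangle-\langle KEW,aW_x\rangle+\langle KEW,\mathcal D(BW_x)\rangle.$$
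Splitting $W$ into $W^\flat$ and $W-W^\flat$, we bound the middle term by
$$\|\Lambda^\gamma(a^TKEW)\|\,\|\Lambda^{\alpha/2}W^\flat\|+\|(a^TKEW)_x\|\,\|W-W^\flat\|\le C\epsilon\|\Omega W\|^2.$$
Here we used Lemma 2.4(i),(ii), (2.5) and (4.9). Also, $\|\Omega B_0W\|\le V+C\epsilon\|W\|_X$ by Lemma 2.4(ii). With (4.6) and (4.8), this gives
$$\dot{\mathcal E}_2\le-c\|\Omega W\|^2+CV^2+C\epsilon D^2. \tag{4.10}$$

*Transverse convection.* Let $l_j(x)=e_j^T+\mathcal O(\epsilon)$ be left eigenvectors of $A(x)$ depending smoothly on $\bar u$. Set
$$J=\sum_{j\ne p}(\operatorname{sgn}a_j)\,l_j^Tl_j,\qquad m(x)=\epsilon^{-1}\int_x^\infty\rho,\qquad y=k*W,\quad k=\tfrac12e^{-|x|},$$
and $\mathcal E_3=\frac12\langle mJy,y\rangle$. The weight $m$ is uniformly bounded. We have $y_t+Ay_x=\mathcal G+k*\mathcal D(BW_x)$, where
$$\mathcal G(x)=\int\big[(A(x)-A(x'))k'(x-x')+A'(x')k(x-x')\big]W(x')\,dx'.$$
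Since $\rho(x)\le C\langle x-x'\rangle^\alpha\rho(x')$, we have $\|\rho^{-1/2}\mathcal G\|\le C\|\rho^{1/2}W\|$. Also,
$$\|\Lambda^{\alpha/2}y\|+\|W-y\|\le C\|\Omega W\|.$$
So $\|\Lambda^{\alpha/2}(mJy)\|\le C\|W\|_X$, and by (4.6) both source terms contribute $\mathcal O(D^2)$ to $\dot{\mathcal E}_3$.

The matrix $JA$ is symmetric, with $JAy\cdot y\ge c|y_\perp|^2-C\epsilon^2|y|^2$ and $(JA)'=\mathcal O(\rho)$. Integrating by parts and using $m'=-\rho/\epsilon$ and $\rho/\epsilon\le1$, we obtain
$$\dot{\mathcal E}_3\le-c\epsilon^{-1}\|\rho^{1/2}y_\perp\|^2+CD^2\le-c\epsilon^{-1}I_\perp^2+CD^2. \tag{4.11}$$

*Combination.* For a small fixed $\kappa>0$, the functional $\mathcal E=\mathcal E_1+\kappa\mathcal E_2+\epsilon^{1/2}\mathcal E_3$ is equivalent to $\|W\|^2$. By (4.7), (4.10), (4.11) and Young's inequality,
$$\dot{\mathcal E}\le-c\big(V^2+\|\Omega W\|^2+I_p^2+\epsilon^{-1/2}I_\perp^2\big)+C\epsilon^{1/2}D^2.$$
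By Lemma 2.4(iii), the bracket is at least $cD^2$. This proves (4.5).

*Solvability.* The derivative $\partial_x^kW$ solves (4.1) with a source $\mathcal G_1+\mathcal D\mathcal G_2$, where $\mathcal G_2$ is $\mathcal R$-valued and $\|\mathcal G_i\|\le C_k\|W\|_{H^k}$. By (4.4),
$$|\langle S\partial_x^kW,\mathcal D\mathcal G_2\rangle|\le C\|B\partial_x^kW\|_{H^{\alpha-1}}\|\mathcal G_2\|.$$
Since $\alpha-1<\alpha/2$, estimate (4.7) bounds every $H^k$ norm on finite time intervals. These bounds persist when a small multiple of $W_{xx}$ is added to (4.1). That problem is a lower-order perturbation of the heat equation, and passing to the limit gives the solution. ∎

### 4.2. Proof of Theorem 4.1

From here on $\epsilon$ is fixed, and constants may depend on it.

**Decay of the time derivative.** Let $W=T(t)W_0$ and
$$Z=\mathcal LW=-(AW)_x+A'W+\mathcal D(BW_x).$$
Insert this in $\|Z\|^2=\|Z-Z^\flat\|^2+\langle Z^\flat,Z\rangle$. By (2.5), (4.6) and Lemma 2.4(ii),
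$$\|Z\|^2\le CD(Z)^2+C\big(D(Z)+\|\Lambda^\gamma Z^\flat\|\big)D(W).$$
By interpolation,
$$\|\Lambda^\gamma Z^\flat\|\le C\|Z\|^{2-2/\alpha}D(Z)^{2/\alpha-1}.$$

Both $W$ and $Z$ solve (4.1). Integrating over $[t,2t]$, and using (4.5) and Hölder's inequality, we get
$$t\|Z(2t)\|^2\le C\|Z(t)\|^2+C(1+t^{1-1/\alpha})\|Z(t)\|\,\|W_0\|.$$
Put $N_0=\|W_0\|+\|\mathcal LW_0\|$ and $\omega(t)=t^{1/\alpha}\|Z(t)\|/N_0$. Since $\|Z(t)\|\le CN_0$, we have $\omega(2t)^2\le C\omega(t)$ for $t\ge1$. Thus $\omega$ is bounded, that is,
$$\|\mathcal LT(t)W_0\|\le CR^{-1}\big(\|W_0\|+\|\mathcal LW_0\|\big). \tag{4.12}$$
Writing $\mathcal L^2T(t)=\mathcal LT(t/2)\,\mathcal LT(t/2)$, we also obtain
$$\|\mathcal L^2T(t)W_0\|\le CR^{-2}\|W_0\|_{H^4}. \tag{4.13}$$

**Supremum bounds.** We claim that, for all $R\ge1$ and $W\in H^\infty$,
$$|W|_\infty\le C\big(R^{-1/2}\|W\|+R^{1/2}\|\mathcal LW\|\big). \tag{4.14}$$
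It suffices to treat large $R$. By (3.4), $W_x=w+\kappa\bar u'$ with $\kappa\in\mathbb R$ and $\|w\|\le C\|\mathcal LW\|$. For $x\in[R,2R]$,
$$W(x)-W(-x)=\kappa\big(\bar u(x)-\bar u(-x)\big)+\mathcal O(R^{1/2}\|w\|),$$
and $|\bar u(x)-\bar u(-x)|$ is bounded below. Averaging in $x$ bounds $|\kappa|$ by the right side of (4.14). The claim now follows from
$$|W(x)|\le R^{-1}\int_x^{x+R}|W|+\int_x^{x+R}|W_x|.$$

With $R=(1+t)^{1/\alpha}$, estimates (4.5) and (4.12)–(4.14) give (4.2), and also
$$\|T(t)W\|+R^{1/2}|T(t)W|_\infty\le C\|W\|_{H^2}. \tag{4.15}$$

**Integrable data.** Write $v=v_1+W_x$, where $v_1$ is the part of $v$ with frequencies $|\xi|\le1/R$. By Plancherel's theorem,
$$\|v_1\|_{H^3}\le CR^{-1/2}|v|_1,\qquad\|W\|_{H^4}\le CR^{1/2}\|v\|_{L^1\cap H^3}.$$
Since $T(t)Fv=T(t)Fv_1-\mathcal LT(t)W$, estimate (4.3) follows from (4.15) and (4.2).

**Spectral stability.** Suppose $Lv=\lambda v$ with $v\in L^2$, and put $z=Fv$. Then $z_x=-\lambda v$, so repeated use of Proposition 3.2 gives $v,z\in H^\infty$.

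If $\lambda=0$, then $z=0$, and $v$ is a multiple of $\bar u'$ by (3.4). If $\lambda\ne0$ and $\operatorname{Re}\lambda\ge0$, then $\mathcal LT(t)z=\lambda e^{\lambda t}z$. By (4.2), $z=0$, and hence $v=0$. ∎

## Section 5. Nonlinear stability

Let $r_j^\pm$ be right eigenvectors of $A_\pm=A(\pm\infty)$. The outgoing ones are $r_j^-$ for $j<p$ and $r_j^+$ for $j>p$. Together with $u_+-u_-$, they form a basis when $\epsilon$ is small. Let $\ell$ be the vector orthogonal to all outgoing eigenvectors with $\ell\cdot(u_+-u_-)=1$.

**Theorem 5.1.** *Assume (H0)–(H4), and fix a small $\epsilon>0$. Suppose $E_0=\|u_0-\bar u\|_{L^1\cap H^5}$ is sufficiently small. Then, in the frame of the shock, (1.2) has a global solution with initial datum $u_0$ and*
$$u-\bar u\in L^\infty([0,\infty);H^5)\cap C([0,\infty);H^4).$$
*It is unique among such solutions with values near $u_-$. There is a $C^1$ function $h$ such that $v(x,t)=u(x+h(t),t)-\bar u(x)$ satisfies*
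$$|v(t)|_q\le CE_0(1+t)^{-\frac1\alpha(1-\frac1q)}\quad(2\le q\le\infty),\qquad\|v(t)\|_{H^5}\le CE_0(1+t)^{-\frac1{2\alpha}}. \tag{5.1}$$
*Moreover, $|\dot h(t)|\le CE_0(1+t)^{-1/\alpha}$, $|h(t)|\le CE_0$, and*
$$h(t)\to h_\infty:=-\ell\cdot\int(u_0-\bar u)\,dx. \tag{5.2}$$
*In particular, $u(t)-\bar u(\cdot-h_\infty)\to0$ in $L^q$ for $2\le q\le\infty$.*

For any choice of $h$, the perturbation satisfies
$$v_t-Lv=\dot h\bar u'+N_x, \tag{5.3}$$
where
$$N=\dot hv-\big[f(\bar u+v)-f(\bar u)-Av\big]+\mathcal D\big[b(\bar u+v)-b(\bar u)-Bv\big].$$
The linear estimates lose derivatives. As in [MZ], we recover them by a damping estimate.

### 5.1. Damping and local existence

**Lemma 5.2.** *Let $v$ be an $H^\infty$ solution of (5.3). As long as $\eta=\epsilon+|\dot h|+\|v\|_{H^5}$ stays below a constant independent of $\epsilon$,*
$$\|\partial_x^5v(t)\|^2\le Ce^{-ct}\|v(0)\|_{H^5}^2+C\int_0^te^{-c(t-\tau)}\big(\|v\|^2+\dot h^2\big)\,d\tau.$$

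**Proof.** Constants in this proof do not depend on $\epsilon$. Put $\tilde u=\bar u+v$, $y=\partial_x^5v$ and $\zeta=\partial_x^5(b(\tilde u)-b(\bar u))$. By the chain rule and (3.2),
$$y_t+(Df(\tilde u)-\dot h)y_x+M\zeta=\dot h\,\partial_x^6\bar u+\mathcal G_1,\qquad\zeta=Db(\tilde u)y+\mathcal G_2,$$
where $\|\mathcal G_1\|+\|\mathcal G_2\|_{H^1}\le C\eta\|v\|_{H^5}$. Also, $|\tilde u|_{W^{1,\infty}}+|\tilde u_t|_\infty\le C\eta$. By (4.4),
$$\langle S(\tilde u)y,M\zeta\rangle=\langle\Sigma(\tilde u)(\zeta-\mathcal G_2),M\zeta\rangle\ge c\|\Lambda^{\alpha/2}\zeta\|^2-C\eta\|v\|_{H^5}^2.$$
Therefore
$$\frac d{dt}\langle S(\tilde u)y,y\rangle\le-c\|\Lambda^{\alpha/2}\zeta\|^2+C\eta\|v\|_{H^5}^2+C|\dot h|\|y\|.$$

Next use (4.8), (4.9), the bound $E:L^2\to H^1$, and $\|B_0y-\zeta\|\le C\eta\|v\|_{H^5}$. These give
$$\frac d{dt}\langle KEy,y\rangle\le-c\|\Omega y\|^2+C\|\Lambda^{\alpha/2}\zeta\|^2+C\eta\|v\|_{H^5}^2+C|\dot h|\|y\|.$$
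Finally, $\|\Omega y\|^2\ge c\|v\|_{H^5}^2-C\|v\|^2$. Add a small multiple of the second differential inequality to the first, and apply Gronwall's lemma. ∎

**Local existence.** Take $h=0$. The first computation above applies at any order $k\ge5$, with $\|\mathcal G_1\|+\|\mathcal G_2\|_{H^1}\le C_k\|v\|_{H^k}$ by Moser's inequalities.

It also applies at order zero to the difference $y=u_1-u_2$ of two solutions. In that case $\zeta=b(u_1)-b(u_2)$ and $\mathcal G_2=\mathcal O(|y|^2)$, and we use $|\langle\Sigma\mathcal G_2,M\zeta\rangle|\le C\|y\|^2|M\zeta|_\infty$.

Thus, while the $H^5$ norm is small, all $H^k$ norms grow at most exponentially, and solutions depend Lipschitz continuously on their data in $L^2$. The $H^k$ bounds persist when a small multiple of $v_{xx}$ is added. Since $\alpha<2$, the equation is then semilinear parabolic. Passing to the limit gives an $H^\infty$ solution for $H^\infty$ data, which continues as long as its $H^5$ distance from a translate of $\bar u$ is small.

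### 5.2. Decay

Assume first that $u_0-\bar u\in H^\infty$. Use the implicit function theorem to define $h$ by $\langle\chi,v(t)\rangle=0$. Since $\bar u'\in L^1\cap H^5$,
$$|h(0)|+\|v(0)\|_{L^1\cap H^5}\le CE_0.$$
Differentiating the phase condition gives
$$\dot h\,(1-\langle\chi',v\rangle)=-\big\langle\chi',\,f(\bar u+v)-f(\bar u)-\mathcal D(b(\bar u+v)-b(\bar u))\big\rangle.$$
Put $z=Fv$. Since $\mathcal D^*\chi'\in L^1\cap L^2$, this identity and (3.4) yield
$$|\dot h|\le C|v|_q\le C|z|_q,\qquad q=2,\infty. \tag{5.4}$$

Applying $F$ to (5.3) removes the term $\dot h\bar u'$, and gives
$$z(t)=T(t)Fv(0)-\int_0^t\mathcal LT(t-\tau)N(\tau)\,d\tau. \tag{5.5}$$
Let $\theta=1/(2\alpha)\in(\frac14,\frac12)$ and
$$\Xi(t)=\sup_{\tau\le t}\big[(1+\tau)^\theta\|v(\tau)\|_{H^5}+(1+\tau)^{2\theta}|v(\tau)|_\infty\big].$$
While $\Xi$ is small, Moser's inequalities and (5.4) give
$$\|N(\tau)\|_{H^4}\le C|v|_\infty\|v\|_{H^5}\le C\Xi^2(1+\tau)^{-3\theta}. \tag{5.6}$$
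Because $3\theta\ge1-\theta$ and $3\theta\ge\frac12+\theta$, comparison with Beta integrals shows that
$$\int_0^t(1+t-\tau)^{-2\theta}(1+\tau)^{-3\theta}d\tau\le C(1+t)^{-\theta},$$
$$\int_0^t(1+t-\tau)^{-3\theta}(1+\tau)^{-3\theta}d\tau\le C(1+t)^{-2\theta}.$$
Hence (4.2), (4.3) and (5.4)–(5.6) imply
$$(1+t)^\theta\|v\|+(1+t)^{2\theta}\big(|v|_\infty+|\dot h|\big)\le C(E_0+\Xi^2).$$

Lemma 5.2 now gives $\Xi\le C(E_0+\Xi^2)$. By continuity, the solution is global and $\Xi\le2CE_0$. Interpolation gives (5.1).

For general data, mollify $u_0-\bar u$. By the $L^2$ Lipschitz dependence and the uniform $H^5$ bound, the solutions converge in $H^4$ and the shifts converge in $C^1$, locally uniformly in time. The estimates pass to the limit.

### 5.3. Convergence of the shift

We test (5.3) against an approximate solution of the adjoint equation. It is close to $\ell$ near the shock, and is cut off along the incoming characteristics. Note that
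$$L^*e=A^Te_x-B^TM^*e,\qquad M^*=\mathcal D^*\partial_x.$$

**Stable kernels.** Let $P_\omega$ be the kernel of $e^{-\omega M^*}$. It is a probability density, with $P_\omega(x)=\omega^{-1/\alpha}P_1(\omega^{-1/\alpha}x)$. Set $k_i(x,\omega)=(\mathcal D^*)^iP_\omega(x)$ for $i=0,1,2$. The dyadic argument of Lemma 2.1 gives
$$|k_0(x,1)|\le C\langle x\rangle^{-1-\alpha},\qquad |k_1(x,1)|+|k_2(x,1)|\le C\langle x\rangle^{-\alpha}.$$
By scaling, for any fixed $c>0$ and all $\omega\ge c$,
$$|k_i(\cdot,\omega)|_1\le C\omega^{-i(\alpha-1)/\alpha},\qquad\|k_i(\cdot,\omega)\|\le C\omega^{-\theta},\qquad\int_{|x|>c\omega}|k_i|\,dx\le C\omega^{1-\alpha}. \tag{5.7}$$

**The test function.** By the definition of $\ell$,
$$\ell=\sum_{j\ge p}\ell_j^-=\sum_{j\le p}\ell_j^+,\qquad A_\pm^T\ell_j^\pm=a_j^\pm\ell_j^\pm,$$
where the speeds in these sums satisfy $a_j^->0$ and $a_j^+<0$.

Consider one of these modes, with speed $a=a_j^\pm$. Let $\bar\beta>0$ be the $j$th diagonal entry of $B_\pm=B(\pm\infty)$ in the eigenbasis of $A_\pm$. The vector $(B_\pm^T-\bar\beta)\ell_j^\pm$ is orthogonal to $r_j^\pm$. It therefore equals $(A_\pm^T-a)m_j^\pm$ for some vector $m_j^\pm$.

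Fix $t\ge1$. For $0\le\tau\le t$, put $\sigma=1+t-\tau$ and
$$\Theta=\int_{-\infty}^{x+a\sigma}P_{\bar\beta\sigma}(y)\,dy,\qquad\Gamma=\int_0^{t^\alpha}k_2(x+a\sigma,\bar\beta\sigma+\omega)\,d\omega,\qquad e_j^\pm=\ell_j^\pm\Theta+m_j^\pm\Gamma.$$
Both $\Theta$ and $\Gamma$ solve $w_\sigma=aw_x-\bar\beta M^*w$.

Write $k_i$ and $\tilde k_i$ for the kernels at position $x+a\sigma$ and at times $\bar\beta\sigma$ and $\bar\beta\sigma+t^\alpha$, respectively. Then
$$\Theta_x=k_0,\qquad M^*\Theta=k_1,\qquad\Gamma_x=k_1-\tilde k_1,\qquad M^*\Gamma=k_2-\tilde k_2.$$
If $L_\pm^*$ denotes $L^*$ with coefficients frozen at $\pm\infty$, it follows that
$$(\partial_\sigma-L_\pm^*)e_j^\pm=(B_\pm^T-\bar\beta)\big[\ell_j^\pm\tilde k_1+m_j^\pm(k_2-\tilde k_2)\big].$$
By (5.7), the right side has $L^1$ norm at most $C\sigma^{1-\alpha}$.

The interval $|x+a\sigma|\le|a|\sigma/2$ lies on the side $\pm x>0$, and there $|\bar u-u_\pm|\le C\sigma^{1-\alpha}$. Together with (5.7), this gives
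$$\int\big(|\partial_xe_j^\pm|+|M^*e_j^\pm|\big)\,|\bar u-u_\pm|\,dx\le C\sigma^{1-\alpha}. \tag{5.8}$$

Now define
$$e=\sum_{j\ge p}e_j^--\sum_{j\le p}e_j^+.$$
The limits at $+\infty$ cancel, and $e\in L^1\cap L^\infty$. Since $\int\partial_xe_j^\pm=\ell_j^\pm$, the preceding bounds imply
$$|e_\tau+L^*e|_1+|\langle e,\bar u'\rangle-1|\le C\sigma^{1-\alpha},\qquad\|e_x\|\le C\sigma^{-\theta}. \tag{5.9}$$

Scaling also gives $|\Gamma|_1\le Ct^{2-\alpha}$ and $|\Gamma|_\infty\le C\sigma^{1/\alpha-1}$. Thus $|e|_1\le Ct^{2-\alpha}$ at $\tau=t$. At $\tau=0$, the function $e$ is uniformly bounded and tends pointwise to $\ell$ as $t\to\infty$.

**Conclusion.** By (5.3),
$$\frac d{d\tau}\langle e,v\rangle=\langle e_\tau+L^*e,v\rangle+\dot h\langle e,\bar u'\rangle-\langle e_x,N\rangle.$$
Integrate over $[0,t]$, and use (5.1), (5.4), (5.6) and (5.9). This gives
$$\big|h(t)-h(0)+\langle e|_{\tau=0},v(0)\rangle\big|\le CE_0\,t^{2-\alpha-1/\alpha}+CE_0^2\int_0^t(1+t-\tau)^{-\theta}(1+\tau)^{-3\theta}d\tau.$$
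Since $\alpha+1/\alpha>2$ and $4\theta>1$, the right side is at most $CE_0$ and tends to zero. Hence $|h|\le CE_0$. By dominated convergence,
$$h(t)\to h(0)-\ell\cdot\int v(0)\,dx.$$
Finally, $\int v(0)=\int(u_0-\bar u)+h(0)(u_+-u_-)$, which gives (5.2). Theorem 5.1 is proved. ∎

**Remark 5.3.** The inequality $2-\alpha<1/\alpha$ explains why the nonintegrable tails are harmless. In time $t$ they deflect a characteristic by $\mathcal O(t^{2-\alpha})$, which is less than the diffusion length $t^{1/\alpha}$.

## Section 6. Applications

**Identity viscosity.** For $b(u)=u$ and any smooth strictly hyperbolic flux, take $S=\sum_jl_j^Tl_j$, where the $l_j$ are left eigenvectors of $Df$. Then (H0)–(H3) hold. Our results therefore apply to every genuinely nonlinear family, extreme or intermediate, and no entropy is required.

**Gas dynamics.** Consider the fractional Navier–Stokes–Fourier system
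$$\begin{aligned}
\varrho_t+(\varrho\mathsf v)_x&=0,\\
(\varrho\mathsf v)_t+(\varrho\mathsf v^2+\mathsf p)_x+\mu M\mathsf v&=0,\\
\big(\varrho(\mathsf e+\tfrac12\mathsf v^2)\big)_t+\big(\varrho\mathsf v(\mathsf e+\tfrac12\mathsf v^2)+\mathsf p\mathsf v\big)_x+M\big(\kappa\mathsf T+\tfrac\mu2\mathsf v^2\big)&=0,
\end{aligned}$$
with $\mu,\kappa>0$. Assume a thermodynamically consistent equation of state with $\mathsf p_\varrho>0$ and $\mathsf e_{\mathsf T}>0$.

Here $\mathcal R=\{0\}\times\mathbb R^2$. Let $S$ be the Hessian of minus the entropy density. The bilinear form of $SDb$ is
$$\frac\mu{\mathsf T}\,d\mathsf v\otimes d\mathsf v+\frac\kappa{\mathsf T^2}\,d\mathsf T\otimes d\mathsf T,$$
which gives (H1).

The kernel of $Db$ consists of pure density variations. Acoustic waves change $\mathsf v$ and the entropy wave changes $\mathsf T$, so (H2) holds. On this kernel, the form in (H3) is
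$$(\mathsf v-a_p)\,\frac{\mathsf p_\varrho}{\varrho\mathsf T}\,d\varrho^2,$$
which is nonzero for the acoustic families.

Theorems 3.1, 4.1 and 5.1 therefore hold for weak shocks in any gas whose acoustic fields are genuinely nonlinear, in particular an ideal polytropic gas. The barotropic system with $\mathsf p'>0$, the one-dimensional form of the model in [WZ, LNW], is verified in the same way, with $S$ the Hessian of the energy.

**Remark 6.1.** The admissible size of the perturbation in Theorem 5.1 depends on $\epsilon$, and we have not tracked this dependence. Existence and stability of large-amplitude profiles for systems (1.2) are not addressed here.
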